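\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iv}{^{-1}}

\begin{document}

\title{A short proof that Thompson groups have linear divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Preliminaries}

The R. Thompson groups $F<T<V$ act on the Cantor set $C$ of infinite binary words by replacing prefixes. For a finite binary word $u$, let $\ell(u)$ be its length and let $[u]\subseteq C$ be the set of words that start with $u$. A homeomorphism $g$ of $C$ \emph{takes $u$ onto $v$}, written $u\to v$, if $g(u\xi)=v\xi$ for all $\xi\in C$. In that case $v$ is determined by $g$ and $u$, and $g$ takes $uw$ onto $vw$ for every finite word $w$.

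An element of $V$ is given by two partitions $C=[u_1]\sqcup\dots\sqcup[u_r]=[v_1]\sqcup\dots\sqcup[v_r]$, and it takes each $u_i$ onto $v_i$. The elements preserving the lexicographic order on $C$ form the group $F$, and those preserving the associated cyclic order form $T$. By \cite{CFP}, the groups $F$, $T$ and $V$ are generated, respectively, by the first two, the first three and all four of the elements
\begin{equation}\label{gens}
\begin{array}{lllll}
x_0: & 00\to 0, & 01\to 10, & 1\to 11; & \\
x_1: & 0\to 0, & 100\to 10, & 101\to 110, & 11\to 111;\\
c_1: & 0\to 11, & 10\to 0, & 11\to 10; & \\
\pi_0: & 0\to 10, & 10\to 0, & 11\to 11. &
\end{array}
\end{equation}
Word lengths $|g|$ and Cayley graphs of $F,T,V$ will refer to these standard generating sets. The distance between vertices $g$ and $h$ is $|g\iv h|$, and we compose maps from right to left.\footnote{The opposite order is used in \cite{GS}. The map $g\mapsto g\iv$ identifies the Cayley graphs for the two conventions and preserves word length, so the choice does not affect the result.}

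A finitely generated group has \emph{linear divergence} if, for some $\delta>0$, any two elements of length $n$ can be joined in the Cayley graph by a path of length $O(n)$ that does not enter the ball of radius $\delta n$ around the identity. Dru\c tu, Mozes and Sapir \cite{DMS} showed that this happens exactly when no asymptotic cone of the group has a cut-point. Known examples include:
\begin{itemize}
\item direct products of two infinite groups, and groups that satisfy a law and are not virtually cyclic \cite{DrSa,DMS};
\item many lattices in semi-simple Lie groups of higher rank \cite{DMS};
\item infinite wreath products of non-trivial groups, and the Houghton groups $\mathcal H_m$ with $m\ge 2$ \cite{I}.
\end{itemize}

Golan and Sapir \cite{GS} added $F$, $T$ and $V$ to this list. Their main theorem provides $\delta,D>0$ such that any two elements $g_1,g_2$ whose reduced tree diagrams have at least four leaves are joined by a path of length at most $D(|g_1|+|g_2|)$ outside the ball of radius $\delta\min\{|g_1|,|g_2|\}$ around the identity. They keep track of the number of leaves in the reduced tree diagrams along the path, and pass between leaves and word length using estimates from \cite{BCS,BCST,B}. In $V$ these two quantities are not comparable, and their argument splits into two cases. The method was later adapted to Brown--Thompson groups, braided Thompson groups and higher-dimensional Thompson groups \cite{Sh,K1,K2}.

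Here we give a short proof of the theorem of Golan and Sapir, for all non-trivial $g_1,g_2$ and every $\delta<\frac12$ (Theorem \ref{main}). It needs no tree diagrams or normal forms, and none of the estimates from \cite{BCS,BCST,B}. The only fact we take from the literature is the list of generators \eqref{gens}.

The idea is as follows. Let $a$ be the copy of $x_0$ acting on $I=[01]$. The line $\{gx_0^j\}_{j\in\Z}$ is a geodesic, so one of its two rays from $g$ stays far from the identity. We follow such rays from $g_1$ and $g_2$ to vertices $h_1$ and $h_2$. If we go sufficiently further along the second ray than along the first, then $h_1I$ and $h_2I$ are disjoint, whichever directions the rays have. Hence $h_1ah_1\iv$ and $h_2ah_2\iv$ commute, and the commutator of large powers of these elements gives a detour from $h_1$ to $h_2$.

Several ingredients come from earlier work. Golan and Sapir already obtain a commutation relation by conjugating a copy of $x_0$ into a small interval, after first modifying the given element so that it fixes this interval. Lemma \ref{depth} is an elementary bound of a familiar type; compare \cite[Lemma 4.1]{BC}, which is applied to divergence in \cite{K2}. Lemma \ref{ray} is a standard fact about geodesic lines, see \cite[Lemma 1]{I}. The detour is a variant of the usual path around a square in a direct product. It is close in spirit to Issini's paths in wreath products \cite{I}, along which one distant lamp stays lit while the others are changed. What is new is the way these are combined, through Lemma \ref{disjoint} and Proposition \ref{detour}, to join $g_1$ to $g_2$ directly without examining the structure of either element. It seems worth asking whether the proofs in \cite{Sh,K1,K2} can be shortened in the same way.

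\section{The proof}

Throughout, $\G$ is any one of $F$, $T$, $V$, and $\Gamma$ is its Cayley graph. Put $x=x_0$ and $I=[01]$. Define $a$ by
$$a(01\xi)=01\,x(\xi)\quad\text{for }\xi\in C,\qquad a(\eta)=\eta\quad\text{for }\eta\notin I.$$
This element of $V$ preserves the lexicographic order, so $a\in F\le\G$.

\begin{Lemma}\label{depth}
Let $g\in\G$ and let $u$ be a finite binary word.
\begin{enumerate}
\item[(1)] If $\ell(u)\ge |g|+2$, then $g$ takes $u$ onto some word.
\item[(2)] If $g$ takes $u$ onto $v$, then $\ell(u)$ and $\ell(v)$ differ by at most $|g|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{gens}, a generator or its inverse takes every word of length at least $3$ onto a word, and changes the length by at most $1$. Suppose that $\ell(u)\ge|g|+2$, and apply to $u$, one after another, the $|g|$ factors of a shortest expression for $g$. Before each step the current word has length at least $3$. This proves (1), and also (2) for such $u$. To get (2) in general, append the same long suffix to $u$ and $v$.
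\end{proof}

\begin{Corollary}\label{lower}
Word length in $\G$ satisfies the following bounds.
\begin{enumerate}
\item[(1)] $|x^ka^j|\ge|k|$ for all $k,j\in\Z$. In particular, $|x^k|=|k|$.
\item[(2)] If $N\ge0$ and $g\in\G$ agrees with $a^N$ on $I$, then $|g|\ge N$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Since $a$ fixes $[00]$ pointwise, $x^ka^j$ takes $0^{|k|+2}$ onto $0^{|k|+2-k}$. The element $g$ in (2) takes $010^{N+1}$ onto $010$. Now apply Lemma \ref{depth}(2).
\end{proof}

\begin{Lemma}\label{ray}
For every $g\in\G$ there is $\epsilon\in\{1,-1\}$ such that $|gx^{\epsilon j}|\ge\frac12|g|$ for all $j\ge0$.
\end{Lemma}

\begin{proof}
Otherwise there are $i,j\ge0$ such that $gx^i$ and $gx^{-j}$ both have length less than $\frac12|g|$. The distance between these vertices, which is $|x^{i+j}|=i+j$, is then less than $|g|$. But $i\ge|g|-|gx^i|>\frac12|g|$, and likewise $j>\frac12|g|$, a contradiction.
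\end{proof}

We have no control over the sign $\epsilon$, so the next lemma allows all choices of signs.

\begin{Lemma}\label{disjoint}
Let $n\ge3$ be an integer, let $|k|=3n$ and $|l|=5n$, and let $g\in\G$ satisfy $|g|\le n$. Then $x^kI\cap gx^lI=\emptyset$.
\end{Lemma}

\begin{proof}
For $i\ge1$ we have $x^iI=[1^i0]$ and $x^{-i}I=[0^{i+1}1]$. So in a word from $x^kI$, the letters in positions $3n$, $3n+1$, $3n+2$ are not all equal.

A word from $x^lI$ has the form $b^{5n}\xi$ with $b\in\{0,1\}$. By Lemma \ref{depth}, $g$ takes $b^{n+2}$ onto a word $v$ with $2\le\ell(v)\le2n+2$. Hence $g(b^{5n}\xi)=vb^{4n-2}\xi$ has the letter $b$ in every position from $2n+3$ to $4n$. As $n\ge3$, this range contains $3n$, $3n+1$ and $3n+2$.
\end{proof}

\begin{Proposition}\label{detour}
Let $h_1,h_2\in\G$ and $n\ge|a|$. Suppose that $h_1I\cap h_2I=\emptyset$, and that $|h_ia^j|\ge2n$ for $i=1,2$ and all $j\in\Z$. Then $h_1$ and $h_2$ are joined in $\Gamma$ by a path of length at most $19|a|(|h_1|+|h_2|)$ that stays at distance at least $n$ from the identity.
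\end{Proposition}

\begin{proof}
Put $f=h_1\iv h_2$, $m=|h_1|+|h_2|$ and $N=4m$. Then $|f|\le m$ and $|a|\le n\le m$. The elements $a$ and $faf\iv$ are supported in the disjoint sets $I$ and $fI$, so they commute. Therefore
$$h_1a^N(fa^Nf\iv)=h_1(fa^Nf\iv)a^N=h_2a^Nf\iv a^N.$$
Spelling $a$ and $f$ by shortest words in the generators, we obtain a path made of seven subpaths:
\begin{align*}
h_1&\xrightarrow{\ a^N\ }h_1a^N\xrightarrow{\ f\ }h_1a^Nf\xrightarrow{\ a^N\ }h_1a^Nfa^N\\
&\xrightarrow{\ f\iv\ }h_2a^Nf\iv a^N\xrightarrow{\ a^{-N}\ }h_2a^Nf\iv\xrightarrow{\ f\ }h_2a^N\xrightarrow{\ a^{-N}\ }h_2.
\end{align*}
Its length is $4N|a|+3|f|\le19|a|m$.

A vertex of the first or the last subpath is within distance $|a|\le n$ of some $h_ia^j$, so its length is at least $n$.

A vertex of any of the other five subpaths is within distance $m$ of some $h_1a^Nfa^j$ or some $h_2a^Nf\iv a^j$. Since $fa^jf\iv$ fixes $I$ pointwise, $a^Nfa^jf\iv$ agrees with $a^N$ on $I$. By Corollary \ref{lower}(2),
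$$|h_1a^Nfa^j|\ge|a^Nfa^jf\iv|-|h_1|-|f|\ge N-2m=2m.$$
Interchanging $h_1$ and $h_2$ replaces $f$ by $f\iv$ and gives $|h_2a^Nf\iv a^j|\ge2m$. So the vertices of these five subpaths have length at least $m\ge n$.
\end{proof}

\begin{Theorem}\label{main}
There is a constant $D>0$ such that any two non-trivial elements $g_1,g_2\in\G$ are joined in $\Gamma$ by a path of length at most $D(|g_1|+|g_2|)$ that stays at distance at least $\frac12\min\{|g_1|,|g_2|\}$ from the identity.
\end{Theorem}

\begin{proof}
Let $n=|g_1|+|g_2|+|a|\ge3$. Let $\epsilon_1,\epsilon_2$ be the signs given by Lemma \ref{ray} for $g_1,g_2$, and put
$$h_1=g_1x^{3n\epsilon_1},\qquad h_2=g_2x^{5n\epsilon_2}.$$
For $i=1,2$, the path from $g_i$ to $h_i$ labeled by this power of $x$ stays at distance at least $\frac12|g_i|$ from the identity.

Lemma \ref{disjoint}, applied to $g=g_1\iv g_2$, shows that $h_1I\cap h_2I=\emptyset$. By Corollary \ref{lower}(1), we have $|h_ia^j|\ge3n-|g_i|\ge2n$ for all $j$. Since $|h_1|+|h_2|\le9n$, Proposition \ref{detour} gives a path from $h_1$ to $h_2$ of length at most $171|a|n$ that stays at distance at least $n$ from the identity.

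Together, the three paths join $g_1$ to $g_2$ and keep the required distance from the identity. Their total length is at most $8n+171|a|n\le179|a|n$. As $n\le2|a|(|g_1|+|g_2|)$, we can take $D=358|a|^2$.
\end{proof}

Taking $|g_1|=|g_2|$ in the theorem, we obtain the following.

\begin{Corollary}
Each of the groups $F$, $T$ and $V$ has linear divergence.
\end{Corollary}

\end{document}
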